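# A short proof that the log cluster space is étale over the cluster Poisson variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeland and Ruddat proved that the log cluster space of an ADE quiver is a complex manifold, étale over the complex cluster Poisson space. We prove their theorem in full from three observations: a mutation has Jacobian $-1$, one fibre of a certain map is a single point, and the exponential maps of adjacent seeds agree to first order along their common wall. The proof covers every finite type.

## 1. The theorem

### Definitions

A seed $s$ has coordinates $x^s=(x_1,\dots,x_n)$ and a skew-symmetrisable integer matrix $(b_{kj})$, written $(v_{kj})$ in [BR]. Put $\varepsilon_j=\operatorname{sgn} b_{kj}$. Mutation at $k$ gives a seed $s'$ with coordinates
$$x'_k=x_k^{-1},\qquad x'_j=x_j(1+x_k^{\varepsilon_j})^{b_{kj}}\quad(j\ne k).$$
Seeds are taken up to relabelling. We assume **finite type**, meaning that there are finitely many seeds. This holds for ADE quivers [FZ].

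Gluing the tori $(\mathbb C^*)^n$ by these birational maps gives the possibly non-Hausdorff complex manifold $\mathcal X_{\mathbb C}$ of [FG]. Its positive part $\mathcal X_+$ has a global chart $u^s=\log x^s\colon\mathcal X_+\to\mathbb R^n$ for each seed. The tropical space $\mathcal X_{\rm tr}$ also has global charts $y^s\colon\mathcal X_{\rm tr}\to\mathbb R^n$. Under mutation at $k$, the coordinates $u_k$ and $y_k$ change sign, and for $j\ne k$
$$
\begin{aligned}
u'_j&=u_j+f_j(u_k), & f_j(z)&=b_{kj}\log(1+e^{\varepsilon_jz}),\\
y'_j&=y_j+g_j(y_k), & g_j(z)&=b_{kj}\max(0,\varepsilon_jz).
\end{aligned}\tag{1}
$$
The function $f_j$ is holomorphic on $|\operatorname{Im}z|<\pi$. The tropical rule preserves $\mathbb Z^n$ and commutes with positive scaling. We write $\mathcal X_{\rm tr}(\mathbb Z)$ for the set of integral points.

The **log cluster space** $\mathcal L$ has one cell
$$\mathcal L_s=\{w\in\mathbb C^n:\operatorname{Im}w_j\ge0\text{ for all }j\}$$
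for each seed. The wall $\operatorname{Im}w_k=0$ of $\mathcal L_s$ is glued to the corresponding wall of $\mathcal L_{s'}$ by
$$w'_k=-w_k,\qquad w'_j=w_j+f_j(w_k).\tag{2}$$
This is the logarithm of the mutation rule. So setting $x^s=e^w$ on $\mathcal L_s$ defines a continuous map $\exp_{\mathcal L}\colon\mathcal L\to\mathcal X_{\mathbb C}$.

**Theorem A.** *In every finite type, $\mathcal L$ is a complex manifold with the following properties.*

1. *As a topological space, $\mathcal L$ is naturally identified with $\mathcal X_+\times\mathcal X_{\rm tr}$.*
2. *The map $\exp_{\mathcal L}$ is holomorphic and a local homeomorphism.*
3. *Its fibre over any point of $\mathcal X_+$ is naturally identified with $\mathcal X_{\rm tr}(\mathbb Z)$.*
4. *There is a $C^1$ diffeomorphism $h\colon\mathcal L\to T\mathcal X_+$ compatible with the projections to $\mathcal X_+$.*

### Previous proofs

For ADE quivers, this is the main theorem of Bridgeland and Ruddat [BR, Theorem 1.2]. Their proof has two parts.

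The first part shows that $h$ is a homeomorphism. They degenerate the cluster variety to a torus (§5) and identify the limiting cones by tropical duality for the opposite quiver (§6). They then apply a deformation theorem for complete fans, proved by a degree argument and two inductions over faces (Appendix A).

This part also follows from earlier work of Asaka, Ishibashi and Kano [AIK], valid in every finite type. They derive it from their cluster earthquake theorem, which they prove by treating the rank two cases and inducting on the rank.

The second part shows that $\exp_{\mathcal L}\circ h^{-1}$ is $C^1$ with invertible derivative. It uses an almost complex structure on $T\mathcal X_+$, further fans in the tangent spaces of $T\mathcal X_+$, and an analysis of directional derivatives [BR, §§10.2–10.5]. I know of no other proof covering all ADE types.

### What is new

We keep the plan of [BR], which is to pass through $T\mathcal X_+$ and apply the inverse function theorem. Like both papers, we use topological degree. We replace the proofs of both parts.

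- **First part.** The map $h$ has Jacobian $1$ on every cell, so it is enough to exhibit one fibre consisting of a single interior point. The curve $x=(\lambda,\dots,\lambda)$ supplies one. This removes the degeneration, the opposite quiver, the deformation theorem, the rank two cases and the induction on rank.
- **Second part.** One application of Taylor's formula, equation (4) below, replaces the almost complex structure, the further fans and the directional derivatives.

The same argument proves the earthquake theorem of [AIK]. Section 4, which is not needed for Theorem A, gives a short proof of the companion theorem of [BR] on stability conditions.

## 2. Two preliminaries

We use one fact from cluster theory. It concerns only the tropical space, and both [BR] and [AIK] already need it to define their maps. Put $\sigma_s=\{y^s\ge0\}\subset\mathcal X_{\rm tr}$.

**The Fock–Goncharov fan.** *In any chart $y^a$, the sets $\sigma_s$ are pairwise distinct and are the maximal cones of a complete simplicial fan. The map $y^s$ is linear on $\sigma_s$.*

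See [GHKK, Lemma 2.10 and Theorem 2.13] for the fan, and [N] for the fact that a cone determines its seed. The fan is complete because it is finite and every facet lies on two maximal cones. Indeed, by (1), the facet $y_k=0$ of $\sigma_s$ is shared with $\sigma_{s'}$.

A generic segment near a point $p$ crosses only facets that contain $p$. Hence:

> $(*)$ If $p\in\sigma_s\cap\sigma_t$, then $s$ and $t$ are joined by a chain of seeds whose cones all contain $p$, with each mutation at an index $k$ where $y_k(p)=0$.

We also need an exercise on the Brouwer degree. For the properties of degree used, see [D, IV.5].

**Lemma.** *Let $\mathbb R^N$ be a finite union of closed $N$-dimensional convex polyhedra $C_s$. Let $F\colon\mathbb R^N\to\mathbb R^N$ agree on each $C_s$ with an orientation-preserving diffeomorphism of $\mathbb R^N$. Suppose that some fibre of $F$ is a single point, interior to one of the $C_s$. Then $F$ is a homeomorphism.*

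*Proof.* The map $F$ is continuous and proper, and has finite fibres. So every point $p$ has a local degree $d(p)$, and the local degrees in any fibre sum to $\deg F$. At an interior point of any $C_s$ the local degree is $1$. The hypothesis therefore gives $\deg F=1$.

We claim that $d(p)\ge1$ for every $p$. Take a closed ball $U$ centred at $p$ containing no other point of the fibre through $p$. For $q$ near $F(p)$,
$$d(p)=\sum_{p'\in U\cap F^{-1}(q)}d(p').$$
Since $p$ is a limit of interior points of some $C_s$, the set $F(U)$ contains nonempty open sets arbitrarily near $F(p)$. We may therefore choose $q$ in $F(U)$ and outside the nowhere dense set $\bigcup_sF(\partial C_s)$. Then the sum is nonempty and all its terms equal $1$, which proves the claim.

It follows that every fibre has exactly one point. A proper continuous bijection of $\mathbb R^N$ is a homeomorphism. ∎

## 3. Proof of Theorem A

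### Step 1. Part 1, and the definition of $h$

Give $\mathcal X_+\times\mathcal X_{\rm tr}$ the charts $u^s+iy^s$. Give $\mathcal T=T\mathcal X_+$ the charts $u^s+iv^s$, where $v^s=du^s$. Under mutation at $k$, the $k$th coordinate changes sign in both spaces. By (1), the $j$th coordinate increases by
$$f_j(u_k)+i\,g_j(y_k)\qquad\text{and}\qquad f_j(u_k)+i\,f_j'(u_k)\,v_k\tag{3}$$
respectively.

When the $k$th coordinate is real, both rules reduce to (2). Sending $w\in\mathcal L_s$ to the point with $s$-coordinates $w$ therefore defines continuous maps
$$\iota\colon\mathcal L\to\mathcal X_+\times\mathcal X_{\rm tr},\qquad h\colon\mathcal L\to\mathcal T,$$
which have the same projection to $\mathcal X_+$.

The map $\iota$ is surjective because the fan is complete, and injective by $(*)$. It is closed because it is a closed embedding on each of the finitely many cells. This proves part 1. From now on we identify $\mathcal L$ with the product, so that $\mathcal L_s=\mathcal X_+\times\sigma_s$.

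### Step 2. The map $h$ is a homeomorphism

Fix a seed $a$, and use its charts to identify both $\mathcal L$ and $\mathcal T$ with $\mathbb R^n\times\mathbb R^n$. The cells $\mathcal L_s$ become convex polyhedra. We check the two hypotheses of the Lemma.

*Orientation.* Let $J_s(u)$ be the Jacobian matrix $\partial u^s/\partial u^a$. Let $G_s$ be the matrix with $y^s=G_sy^a$ on $\sigma_s$. On $\mathcal L_s$ we have
$$h(u,y)=\big(u,\;J_s(u)^{-1}G_s\,y\big).$$
Both maps in (1) are triangular with Jacobian determinant $-1$, the tropical one away from $y_k=0$. Suppose $s$ is reached from $a$ by $m$ mutations. The chain rule, applied at a generic point of $\sigma_s$ in the tropical case, gives
$$\det J_s(u)=(-1)^m=\det G_s .$$
So the formula for $h$ on $\mathcal L_s$ defines a diffeomorphism of $\mathbb R^{2n}$ with Jacobian $1$.

*A fibre with one point.* For $\lambda>0$, let $\gamma(\lambda)\in\mathcal X_+$ be the point with $x^a=(\lambda,\dots,\lambda)$. Let $p_0\in\mathcal X_{\rm tr}$ be the point with $y^a=(1,\dots,1)$.

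A rational function $r(\lambda)$ that is positive for $\lambda>0$ satisfies $\deg(1+r)=\max(0,\deg r)$, where $\deg$ is the order of growth at infinity. So degrees mutate by the tropical rule, and
$$\deg x^s_j(\gamma(\lambda))=y^s_j(p_0)\qquad\text{for all }s,j.$$

Let $s\ne a$. Then $p_0\notin\sigma_s$, because $p_0$ is interior to $\sigma_a$. Hence some $x_j^s(\gamma(\lambda))$ has degree $d<0$. Its logarithmic derivative is $d/\lambda+O(\lambda^{-2})$, which is negative for large $\lambda$.

There are finitely many seeds. So for large $\lambda$, the velocity $\xi=\dot\gamma(\lambda)$ lies in none of the sets $h(\mathcal L_s)=\{v^s\ge0\}$ with $s\ne a$. On the other hand, $v^a(\xi)=(1/\lambda,\dots,1/\lambda)$. Thus $\xi$ has exactly one preimage, and this preimage is interior to $\mathcal L_a$.

By the Lemma, $h$ is a homeomorphism.

### Step 3. The map $E=\exp_{\mathcal L}\circ h^{-1}$ is a local $C^1$ diffeomorphism

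For each seed $s$, define $E_s\colon\mathcal T\to\mathcal X_{\mathbb C}$ by $x^s=\exp(u^s+iv^s)$. This is a smooth local diffeomorphism on all of $\mathcal T$. It agrees with $E$ on the closed set $\mathcal T_s=h(\mathcal L_s)$.

Let $s'$ be the mutation of $s$ at $k$. Where $|v_k|<\pi$, both $E_s$ and $E_{s'}$ take values in the torus of $s'$. Their $k$th coordinates in this torus are equal. By (3) and Taylor's formula, the ratio of their $j$th coordinates is
$$\exp\!\big(f_j(u_k+iv_k)-f_j(u_k)-i f_j'(u_k)v_k\big)=1+O(v_k^2).\tag{4}$$
So $E_s$ and $E_{s'}$ have the same value and the same derivative wherever $v_k=0$.

Now let $\xi\in\mathcal T_s\cap\mathcal T_t$. Since $h$ is injective, $\xi=h(x,p)$ with $p\in\sigma_s\cap\sigma_t$. At each mutation in the chain given by $(*)$ we have $v_k(\xi)=y_k(p)=0$. Hence $E_s$ and $E_t$ have the same value and derivative at $\xi$.

Every point sufficiently near $\xi$ lies in one of the finitely many $\mathcal T_s$ that contain $\xi$. So $E$ is differentiable at $\xi$, with this common derivative. Thus $dE=dE_s$ on each member of the finite closed cover $\{\mathcal T_s\}$. It follows that $dE$ is continuous and everywhere invertible, and the inverse function theorem applies.

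### Step 4. Conclusion

By Steps 2 and 3, $\exp_{\mathcal L}=E\circ h$ is a local homeomorphism. Pull back the complex structure of $\mathcal X_{\mathbb C}$ along it. Since $\mathcal L$ is homeomorphic to $\mathbb R^{2n}$, this makes $\mathcal L$ a Hausdorff complex manifold and proves part 2.

Locally $h=E^{-1}\circ\exp_{\mathcal L}$, so $h$ is a $C^1$ diffeomorphism. This proves part 4.

Finally, let $x\in\mathcal X_+$. A point $(x',p)\in\mathcal L_s$ maps to $x$ exactly when $e^{u^s(x')+iy^s(p)}=e^{u^s(x)}$. This says that $x'=x$ and $y^s(p)\in2\pi\mathbb Z^n$. So the fibre over $x$ is $\{x\}\times2\pi\mathcal X_{\rm tr}(\mathbb Z)$, which proves part 3. ∎

**Remark (the earthquake theorem).** Send $u+iy\in\mathcal L_s$ to the pair of points of $\mathcal X_+$ with $s$-coordinates $u$ and $u+y$. This respects the gluing (2), so it defines a map $\mathcal L\to\mathcal X_+\times\mathcal X_+$. As in Step 2, on each cell it agrees with a diffeomorphism of Jacobian $1$.

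For large $\lambda$, the pair $(\gamma(1),\gamma(\lambda))$ has a single preimage, interior to $\mathcal L_a$, because a function of negative degree tends to $0$. By the Lemma, the map is a homeomorphism. This is the earthquake theorem of [AIK], stated there with the min convention for the tropical space.

## 4. The companion theorem on stability conditions

Let $Q$ be an ADE quiver and $\mathcal D$ its CY$_3$ Ginzburg category. Let $\operatorname{Br}$ be the group generated by the spherical twists in the standard simple objects.

Give $\mathcal X_{\rm tr}\times\mathcal X_{\rm tr}$ the charts $z^s(p,q)=y^s(p)+iy^s(q)$. Put
$$H=\{re^{i\theta}:r>0,\ 0\le\theta<\pi\},\qquad \mathcal S_s=\{z^s\in H^n\}.$$
The **cluster stability space** is $\mathcal S=\bigcup_s\mathcal S_s$. The **DT element** is the automorphism $T$ of the exchange graph satisfying $y^s(Tp)=-y^s(p)$ for all $s$ and all $p\in\sigma_s$.

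**Theorem B** ([BR, Theorem 1.1]). *The set $\mathcal S$ is open in $\mathcal X_{\rm tr}\times\mathcal X_{\rm tr}$. It is a complex manifold isomorphic to $\operatorname{Stab}(\mathcal D)/\operatorname{Br}$. It has an integral affine structure and an action of $\mathbb C$, in which $\pi i$ acts as $T$.*

In [BR, §§7–9] the atlas and the action are first built combinatorially, and then compared with those of $\operatorname{Stab}(\mathcal D)$. That construction has the merit of avoiding categories. To prove the theorem, however, invariance of domain makes it unnecessary. The link between tilting and tropical mutation used below is known; compare [G, §7].

We use the following standard facts, from the same theory that [BR] uses for the comparison. The heart of a stability condition $(Z,\mathcal P)$ will mean $\mathcal P([0,1))$.

- **(a)** Every bounded heart in $\mathcal D$ is reachable by simple tilts, has finite length with $n$ simple objects $S_j$, and has finitely many tilts. The group $\operatorname{Br}$ acts freely on $\operatorname{Stab}(\mathcal D)$, and the quotient is a complex $n$-manifold [QW, AMY].
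- **(b)** Central charges give integral linear local coordinates on $\operatorname{Stab}(\mathcal D)$. The stability conditions with a given heart are parametrised by $(Z(S_j))_j\in H^n$ [B].
- **(c)** The $\operatorname{Br}$-orbits of hearts correspond bijectively to seeds, with simple objects corresponding to coordinates and $\dim\operatorname{Ext}^1(S_k,S_j)=\max(0,-b_{kj})$. The simple tilt replacing $S_k$ by $S_k[-1]$ corresponds to mutation at $k$. Its other simple objects have classes $[S_j]+\max(0,-b_{kj})[S_k]$. This is due to Keller–Yang and Keller–Nicolás; see [K, §7] and [KQ].

*Proof.* For a heart $\mathcal A$ with seed $s$, let $\Psi_{\mathcal A}(Z)$ be the point with coordinates $z^s_j=Z(S_j)$. Sending a stability condition with heart $\mathcal A$ to $\Psi_{\mathcal A}(Z)$ defines a surjection
$$\Psi\colon\operatorname{Stab}(\mathcal D)/\operatorname{Br}\to\mathcal S.$$

*Injectivity.* We must show that the sets $\mathcal S_s$ are disjoint. Let $(p,q)\in\mathcal S_s\cap\mathcal S_t$, and join $s$ to $t$ by the chain $(*)$ for $q$. Since $y_k(q)=0$ at each mutation, the vectors $y(p)+Ny(q)$ obey the tropical rule along this chain. For large $N$ they are strictly positive at both ends. So $\sigma_s$ and $\sigma_t$ share an interior point, and $s=t$.

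*Continuity.* Fix $(Z,\mathcal P)$ with heart $\mathcal B$. The hearts of nearby stability conditions are tilts of $\mathcal P([-\frac12,\frac12))$, so there are finitely many of them. It therefore suffices to consider a sequence converging to $(Z,\mathcal P)$ with constant heart $\mathcal A$. Then $\mathcal A\subset\mathcal P([0,1])$, and the images converge to $\Psi_{\mathcal A}(Z)$. We must show that $\Psi_{\mathcal A}(Z)=\Psi_{\mathcal B}(Z)$.

Any heart $\mathcal A\subset\mathcal P([0,1])$ is a tilt of $\mathcal B$, and has the torsion pair $(\mathcal A\cap\mathcal B[1],\mathcal A\cap\mathcal B)$. If $\mathcal A\neq\mathcal B$, then some simple object $S_k$ of $\mathcal A$ lies in $\mathcal B[1]$, and hence in $\mathcal P(1)$. Thus $z_k=Z(S_k)$ is real and negative.

Tilting at $S_k$ gives a heart $\mathcal A'$, again contained in $\mathcal P([0,1])$. By (c), the tilt negates $z_k$ and adds $\max(0,-b_{kj})z_k=g_j(z_k)$ to $z_j$. This is exactly the change of chart, so $\Psi_{\mathcal A'}(Z)=\Psi_{\mathcal A}(Z)$. Each such step strictly enlarges the aisle of the t-structure, and $\mathcal B$ has finitely many tilts. So repeating the step leads to $\mathcal B$.

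*The structures.* By invariance of domain, $\Psi$ is an open embedding into $\mathcal X_{\rm tr}\times\mathcal X_{\rm tr}\cong\mathbb R^{2n}$. Transport the complex and integral affine structures along it. Transport also the standard action of $\mathbb C$, in which $\tau$ multiplies $Z$ by $e^\tau$ and adds $\operatorname{Im}\tau/\pi$ to all phases.

The element $\pi i$ replaces $\mathcal A$ by $\mathcal A[-1]$ and preserves the charges of the simple objects. So it acts as the automorphism $T$ of the exchange graph induced by $\mathcal A\mapsto\mathcal A[-1]$.

Let $p$ be interior to $\sigma_s$. For $0\le\theta<\pi$, the point $(i\theta)\cdot(p,0)$ stays in $\mathcal S_s$ and has coordinates $e^{i\theta}y^s(p)$. Letting $\theta\to\pi$ gives $y^s(Tp)=-y^s(p)$. By continuity this holds on all of $\sigma_s$, so $T$ is the DT element. ∎

## References

- **[AIK]** T. Asaka, T. Ishibashi, S. Kano, *Earthquake theorem for cluster algebras of finite type*, arXiv:2206.15226.
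- **[AMY]** T. Adachi, Y. Mizuno, D. Yang, *Discreteness of silting objects and t-structures in triangulated categories*, Proc. London Math. Soc. 118 (2019); arXiv:1708.08168.
- **[B]** T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).
- **[BR]** T. Bridgeland, H. Ruddat, *Clusters, twistors and stability conditions I*, arXiv:2505.03433.
- **[D]** A. Dold, *Lectures on Algebraic Topology*, Springer, 1972.
- **[FG]** V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
- **[FZ]** S. Fomin, A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003).
- **[G]** A. Goncharov, *Ideal webs, moduli spaces of local systems, and 3d Calabi–Yau categories*, arXiv:1607.05228.
- **[GHKK]** M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).
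- **[K]** B. Keller, *Cluster algebras and derived categories*, arXiv:1202.4161.
- **[KQ]** A. King, Y. Qiu, *Exchange graphs and Ext quivers*, Adv. Math. 285 (2015); arXiv:1109.2924.
- **[N]** T. Nakanishi, *Synchronicity phenomenon in cluster patterns*, J. London Math. Soc. 103 (2021); arXiv:1906.12036.
- **[QW]** Y. Qiu, J. Woolf, *Contractible stability spaces and faithful braid group actions*, Geom. Topol. 22 (2018); arXiv:1407.5986.
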